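\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathsf U}
\newcommand{\mso}{\ensuremath{\mathrm{MSO}}}
\newcommand{\msou}{\ensuremath{\mathrm{MSO}{+}\mathsf U}}
\newcommand{\msop}{\ensuremath{\mathrm{MSO}{+}\mathsf P}}
\newcommand{\plus}[1]{\ensuremath{\mathrm{MSO}{+}#1}}

\begin{document}

\title{There is no logic between MSO and MSO+U}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be any language of $\omega$-words that is definable in \msou{} and is not $\omega$-regular. We prove that \mso{} with a second-order predicate for $L$ has exactly the expressive power of \msou. This was known for the language of words with unbounded gaps, and for languages with a neutral letter. More generally, \msou{} is contained in the extension of \mso{} by any non-regular language that satisfies a pumping lemma. We also show that ultimate periodicity is not definable in \msou, which answers a question of Boja\'nczyk, Daviaud, Guillon, Penelle and Sreejith.
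\end{abstract}

\maketitle

\section{Introduction}

Our subject is the expressive power of extensions of monadic second-order logic (\mso) on $\omega$-words. By B\"uchi's theorem \cite{Buchi}, \mso{} is decidable and defines exactly the $\omega$-regular languages, called \emph{regular} below. One way to go further is to add a quantifier. The quantifier
\[
\U X\,\varphi(X):\ \text{``the finite sets $X$ that satisfy $\varphi$ have unbounded size''}
\]
of Boja\'nczyk \cite{Boj} gives the logic \msou, which is undecidable \cite{BPT}. Another way is to add a language $L\subseteq\Sigma^\omega$. The logic \plus L has a predicate that takes one set of positions for each letter, and holds when these sets partition $\N$ and spell a word of $L$. We compare logics by the languages that they define, over all finite alphabets.

Boja\'nczyk, Daviaud, Guillon, Penelle and Sreejith \cite[Theorem~1.3]{BDGPS} proved that the two ways can meet: \msou{} is equivalent to \plus{\U_1}, where
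\[
\U_1(X):\ \text{``the distances between consecutive elements of $X$ are unbounded''.}
\]
Building on this, Boja\'nczyk, Kelmendi, Stefa\'nski and Zetzsche treated all languages with a \emph{neutral letter}, that is, a letter whose occurrences can be inserted and deleted without affecting membership, as long as the word stays infinite.

\begin{theorem}[{\cite[Corollary~4.3]{BKSZ}}]\label{thm:neutral}
If $L$ is not regular and has a neutral letter, then \plus L contains \msou.
\end{theorem}

Some hypothesis is needed here. For instance, if the only word of $L$ is the characteristic word of the factorials, then \plus L is decidable \cite{ER}.

For which languages $L$ does the equivalence of \cite{BDGPS} hold? Clearly $L$ must be definable in \msou, and it must not be regular. Our main result is that nothing else is required.

\begin{theorem}\label{thm:main}
The logics \plus L and \msou{} define the same languages of $\omega$-words if and only if $L$ is definable in \msou{} and is not regular. In that case there are effective translations in both directions, and the one from \msou{} to \plus L depends only on the alphabet of $L$.
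\end{theorem}

Thus no logic that is closed under the operations of \mso{} lies strictly between \mso{} and \msou. The proof uses neither Theorem~\ref{thm:neutral} nor the equivalence of \msou{} and \plus{\U_1}, so it also gives a new proof of the latter.

Our method applies well outside \msou. What it needs is a pumping lemma, with one pumping constant for each of the factors that are pumped.

\begin{definition}\label{def:pump}
A language $L\subseteq\Sigma^\omega$ is \emph{pumpable} if one can choose integers $0<N_1<N_2<\cdots$ and, for each word $u$ whose length is one of these integers, a factorisation $u=x_uy_u$ and a nonempty word $f_u$, so that the following holds. Take, in any $\omega$-word, finitely or infinitely many disjoint factors whose lengths are among the $N_n$ and increase strictly from left to right. Then membership in $L$ does not change when each of these factors $u$ is replaced by a word of $x_uf_u^*y_u$.
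\end{definition}

\begin{theorem}\label{thm:pump}
If $L$ is pumpable and not regular, then \plus L contains \msou. In particular, \plus L is undecidable.
\end{theorem}

A language with a neutral letter is pumpable: take that letter for $f_u$. We shall see that every language of \msou{} is pumpable too. So Theorem~\ref{thm:pump} extends both earlier results; one case of its proof is a reduction to Theorem~\ref{thm:neutral}. It also covers conditions on growth rates.

\begin{example}
The language of words $a^{k_1}ba^{k_2}b\cdots$ with $\sum_i 1/(k_i+1)<\infty$ is pumpable. Take $N_n=4^n$ and $f_u=a$. If a word $u$ of length $4^n$ contains $a^{2^n}$, pump inside that factor; this changes the sum by at most $2^{-n}$. Otherwise pump at the left end of $u$. Then only one term changes, and the blocks inside $u$ contribute at least $1/2$ to the sum both before and after pumping. So if the second case occurs infinitely often, both sums diverge, and if not, the total change is finite.
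\end{example}

Let \msop{} be \mso{} with quantification over ultimately periodic sets \cite{BDGPS}. Equivalently, it is \plus P for the language $P$ of ultimately periodic words over $\{a,b\}$. A language is \emph{prefix-independent} if adding or removing a finite prefix does not affect membership.

\begin{corollary}\label{cor:classes}
Let $L$ be non-regular. Suppose that $L$ is definable in \msop, or is a Boolean combination, possibly infinite, of prefix-independent regular languages. Then \plus L contains \msou.
\end{corollary}

The second case includes every non-regular property that depends only on the set of factors occurring infinitely often. Two examples are ``every finite word occurs infinitely often'' and ``the $b$'s have upper Banach density zero''. Prefix-independence alone is not enough: we show that the conclusion fails for ordinary density zero.

It is proved in \cite{BDGPS} that \msop{} contains \msou, and the converse is left open there. The tools developed for Theorem~\ref{thm:main} settle this quickly.

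\begin{theorem}\label{thm:periodic}
Ultimate periodicity is not definable in \msou. Hence \msop{} is strictly more expressive than \msou.
\end{theorem}

Several of our ideas come from earlier work. Writing test words into intervals, and extracting a congruence when a definition of unboundedness fails, is the plan of \cite{BKSZ}. There the neutral letter serves to move words from one place to another. Lacking it, we compare words in place and ask whether a certain ideal has a largest element. The convergent matchings of Section~\ref{ssec:match} are an elementary form of the profinite view of boundedness due to Toru\'nczyk \cite{Tor}, see also \cite{Skr}. Their closure properties are an instance of the composition method \cite{She}.

\subsection*{Outline of the paper}
Section~\ref{sec:reduce} derives Theorems~\ref{thm:main} and~\ref{thm:pump} and Corollary~\ref{cor:classes} from one statement, Lemma~\ref{lem:key}, which is proved in Section~\ref{sec:arrays}. Section~\ref{sec:limits} contains the negative results, including Theorem~\ref{thm:periodic}. It also determines when \plus L contains \msou{} for a class of languages that need not be pumpable.

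\section{How a non-regular language talks about unboundedness}\label{sec:reduce}

As in \cite{BDGPS}, we reach the quantifier $\U$ through a binary predicate. A \emph{gap} of a set $R\subseteq\N$ is the set of positions strictly between two consecutive elements of $R$. The predicate $\U_2(R,I)$ says that $R$ is infinite and disjoint from $I$, and that the gaps of $R$ contain unboundedly many elements of $I$. We identify predicates with languages in the usual way.

\begin{lemma}[{\cite[Lemma~2.2]{BDGPS}, following \cite{BC}}]\label{lem:U2}
The logics \msou{} and \plus{\U_2} are effectively equivalent.
\end{lemma}

Given a pumpable language, we fix the data of Definition~\ref{def:pump} and use the following notation. Let $M_n$ be the least common multiple of the lengths $|f_u|$ for $|u|\in\{N_1,\dots,N_n\}$, so that $M_n$ divides $M_{n+1}$. Suppose that $|u|\ge N_n$ and that $d\geq0$ is a multiple of $M_n$. We write $s_n(u,d)$ for the word of length $|u|+d$ obtained by pumping the prefix of $u$ of length $N_n$, and we call this \emph{stretching $u$ at level $n$}. By definition:
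\begin{itemize}
\item[(S)] Stretching disjoint factors, at levels that increase strictly from left to right, preserves membership in $L$.
\end{itemize}
To make lengths divisible by the $M_n$ we use a diagonal argument:
\begin{itemize}
\item[(D)] For all integers $\sigma_1,\sigma_2,\dots$ and positive integers $m_1,m_2,\dots$ there are indices $i_1<i_2<\cdots$ such that $m_j$ divides $\sigma_{i_{j+1}}-\sigma_{i_j}$ for all $j$. Moreover, $i_1$ and the differences $i_{j+1}-i_j$ can be made to exceed any prescribed bounds.
\end{itemize}
Indeed, take infinite sets $H_1\supseteq H_2\supseteq\cdots$ such that $\sigma$ is constant modulo $m_j$ on $H_j$, and pick each $i_j\in H_j$ large enough.

\subsection{From \msou{} to pumpable languages}\label{ssec:match}

For finite words, write $u\equiv_r v$ if $u$ and $v$ satisfy the same \mso{} sentences of quantifier rank at most $r$. This is a congruence of finite index with regular classes, and $\equiv_{r+1}$ refines $\equiv_r$. A \emph{matching of rank $r$} between $\omega$-words $w$ and $w'$ is a pair of factorisations into nonempty words
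\[
w=u_1u_2\cdots,\qquad w'=v_1v_2\cdots,\qquad\text{with } u_i\equiv_r v_i\text{ for all }i.
\]
It \emph{preserves} $L$ if $w\in L\Leftrightarrow w'\in L$. It is classical that $L$ is regular if and only if, for some $r$, all matchings of rank $r$ preserve $L$; see \cite{PP}. We consider three kinds of matchings. A matching is
\begin{itemize}
\item \emph{convergent} if for every $m$ we have $u_i\equiv_m v_i$ for all but finitely many $i$;
\item \emph{bounded} if the lengths of the $u_i$ and $v_i$ are bounded;
\item \emph{$X$-aligned}, for a fixed infinite set $X\subseteq\N$, if in both words the factors start exactly at the positions of $X\cup\{0\}$.
\end{itemize}
A language is \emph{invariant} under one of these kinds if, for some $r$, it is preserved by all matchings of that kind and of rank $r$. Languages invariant under convergent matchings are called \emph{asymptotically regular}. The other two kinds are needed only in Section~\ref{sec:limits}.

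\begin{lemma}\label{lem:closure}
If $L$ is invariant under one of these kinds of matchings, then so is every language definable in \plus L.
\end{lemma}

\begin{proof}
The languages of \plus L are generated from $L$ and the regular languages by Boolean operations, and by images and inverse images under letter-to-letter morphisms. Regular languages are invariant, and for Boolean operations we take the largest of the ranks involved.

Let $\pi:\Gamma\to\Delta$ be a map between alphabets. Since $u\equiv_m v$ implies $\pi(u)\equiv_m\pi(v)$, applying $\pi$ to a matching keeps its rank and its kind. This handles inverse images.

For images, put $g=|\Gamma|+1$. A labelling by $\Gamma$ can be guessed with $|\Gamma|$ set quantifiers. Hence, if $\pi(u)\equiv_{m+g}v$, there is a word $\tilde v$ with $\pi(\tilde v)=v$ and $u\equiv_m\tilde v$. Now let $K\subseteq\Gamma^\omega$ be invariant with rank $r$, let $u_1u_2\cdots\in K$, and let $\pi(u_1)\pi(u_2)\cdots$ be matched with $v_1v_2\cdots$ with rank $r+g$. Choose $m_i\ge r$ with $\pi(u_i)\equiv_{m_i+g}v_i$, and with $m_i\to\infty$ if the matching is convergent. Lifting each $v_i$ to a word $\tilde v_i\equiv_{m_i}u_i$ gives a matching of rank $r$ and of the same kind. So $\tilde v_1\tilde v_2\cdots\in K$, and $v_1v_2\cdots\in\pi(K)$. By symmetry, $\pi(K)$ is invariant.
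\end{proof}

\begin{lemma}\label{lem:asreg}
The languages definable in \msou{} or in \msop{} are asymptotically regular. So are arbitrary Boolean combinations of prefix-independent regular languages.
\end{lemma}

\begin{proof}
After removing finitely many factors, a convergent matching has any rank we like. It therefore preserves every prefix-independent regular language, and hence every Boolean combination of such languages.

The language $P$ is the union over $p\ge1$ of the prefix-independent regular languages ``ultimately periodic with period $p$''. The predicate $\U_2(R,I)$ is the conjunction of the regular condition $R\cap I=\emptyset$ with the prefix-independent regular conditions ``infinitely many gaps of $R$ contain at least $m$ elements of $I$'', for $m\ge1$. So $P$ and $\U_2$ are asymptotically regular, and Lemmas~\ref{lem:U2} and~\ref{lem:closure} apply.
\end{proof}

\begin{lemma}\label{lem:aspump}
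Let $L$ be preserved by the convergent matchings of rank $r$. Then $L$ is pumpable, in such a way that $s_n(u,d)\equiv_{r+n}u$ whenever $s_n(u,d)$ is defined.
\end{lemma}

\begin{proof}
Choose an increasing sequence with $N_n$ larger than the index of $\equiv_{r+n}$. A word $u$ of length $N_n$ has two distinct nonempty prefixes $x$ and $xf$ with $x\equiv_{r+n}xf$. Write $u=xy$. Then $xf^ky\equiv_{r+n}u$ for all $k$. Pumping as in Definition~\ref{def:pump} gives a convergent matching of rank $r$, in which every letter outside the pumped factors is matched with itself.
\end{proof}

\subsection{From a congruence to regularity}

Let $(p_j,q_j)_{j\ge1}$ be a sequence of pairs of nonempty words with $|p_j|=|q_j|$. A \emph{replacement along} this sequence consists of two $\omega$-words
\[
c_0\,p_{j_1}c_1\,p_{j_2}c_2\cdots\qquad\text{and}\qquad c_0\,q_{j_1}c_1\,q_{j_2}c_2\cdots,
\]
where $j_1<j_2<\cdots$ and the \emph{contexts} $c_t$ are arbitrary words. We allow finitely many indices, in which case the last context is an $\omega$-word. The sequence is \emph{harmless} for $L$ if every replacement along it preserves membership in $L$.

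The next lemma is the core of the paper. Its proof occupies Section~\ref{sec:arrays}.

\begin{lemma}\label{lem:key}
There is a formula $\Theta(R,I)$ of \plus L, depending only on the alphabet $\Sigma$, with the following property. Let $L\subseteq\Sigma^\omega$ be pumpable, with any choice of the data in Definition~\ref{def:pump}. Then either $\Theta$ defines $\U_2$, or there is a congruence $\sim$ on $\Sigma^+$, relating only words of equal length, such that:
\begin{enumerate}
\item[(a)] if $|c|\ge N_1$ and $u_i\sim v_i$ for all $i$, then $cu_1u_2\cdots\in L\Leftrightarrow cv_1v_2\cdots\in L$;
\item[(b)] every harmless sequence contains a pair $(p_j,q_j)$ with $p_j\sim q_j$.
\end{enumerate}
\end{lemma}

For asymptotically regular languages, the second alternative forces regularity.

\begin{proposition}\label{prop:asreg}
If $L$ is asymptotically regular and not regular, then $\Theta$ defines $\U_2$.
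\end{proposition}

\begin{proof}[Proof assuming Lemma~\ref{lem:key}]
Let $L$ be preserved by the convergent matchings of rank $r$, and take the pumping data of Lemma~\ref{lem:aspump}. Suppose that $\Theta$ does not define $\U_2$, and let $\sim$ be given by Lemma~\ref{lem:key}.

There is an $m\ge r$ such that, for words of equal length, $p\equiv_m q$ implies $p\sim q$. Otherwise, choose for each $j$ words of equal length with $p_j\equiv_{r+j}q_j$ and $p_j\not\sim q_j$. A replacement along this sequence gives a convergent matching of rank $r$. So the sequence is harmless, contrary to (b).

We show that every matching $w=u_1u_2\cdots$, $w'=v_1v_2\cdots$ of rank $m$ preserves $L$. This makes $L$ regular, which is the desired contradiction. Apply (D) to $\sigma_i=|u_1\cdots u_i|-|v_1\cdots v_i|$, and group the factors at the resulting indices. We obtain
\[
w=E_0E_1E_2\cdots,\qquad w'=F_0F_1F_2\cdots,\qquad E_j\equiv_m F_j,\qquad |E_0|\ge N_1,
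\]
where for $j\ge1$ the lengths of $E_j$ and $F_j$ are at least $N_{m+j}$ and are congruent modulo $M_{m+j}$. For each $j\geq1$, stretch the shorter of these two words at level $m+j$, so as to get words $E'_j$ and $F'_j$ of equal length. We still have $E'_j\equiv_m F'_j$, and hence $E'_j\sim F'_j$. Therefore
\begin{align*}
w\in L&\iff E_0E'_1E'_2\cdots\in L&&\text{by (S)}\\
&\iff E_0F'_1F'_2\cdots\in L&&\text{by (a)}\\
&\iff F_0F'_1F'_2\cdots\in L&&\text{by a convergent matching of rank $r$}\\
&\iff w'\in L&&\text{by (S).}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}]
Suppose that $L$ is non-regular and belongs to one of the classes in Lemma~\ref{lem:asreg}. By Proposition~\ref{prop:asreg}, $\Theta$ defines $\U_2$. We translate \msou{} into \plus L by applying Lemma~\ref{lem:U2} and substituting $\Theta$ for $\U_2$. This translation depends only on $\Sigma$, and it proves the corollary. If $L$ is definable in \msou, then substituting its definition gives the opposite translation.

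Conversely, suppose that the two logics are equivalent. Then $L$ is definable in \msou. It is not regular, since otherwise \plus L would be \mso, which does not define $\U_1$.
\end{proof}

\subsection{From a congruence to a neutral letter}

For a general pumpable language, the second alternative of Lemma~\ref{lem:key} allows us to pump at one fixed level, and this will simulate a neutral letter.

\begin{lemma}\label{lem:uniform}
Let $L$ be pumpable, and let $\sim$ be as in Lemma~\ref{lem:key}. There are $n$ and a multiple $M\ge N_n$ of $M_n$ such that, for all words $u_0,u_1,\dots$ of length $M$ and all nonnegative multiples $d_1,d_2,\dots$ of $M$,
\[
u_0u_1u_2\cdots\in L\iff u_0\,s_n(u_1,d_1)\,s_n(u_2,d_2)\cdots\in L.
\]
\end{lemma}

\begin{proof}
A \emph{transfer} of levels $m,m'$ is a pair of words of the form
\[
\bigl(\,s_m(u,d)\,c\,s_{m'}(v,e),\ \ s_m(u,d')\,c\,s_{m'}(v,e')\,\bigr)\qquad\text{with } d+e=d'+e'.
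\]
We claim that, for some $n$, every transfer with both levels at least $n$ belongs to $\sim$. If not, there is a sequence of transfers outside $\sim$ in which both levels of each transfer exceed both levels of the previous one. Consider a replacement along this sequence. Each of its two $\omega$-words is obtained from the same word, the one with the unstretched factors $ucv$, by two applications of (S): first stretch all the $u$'s, then all the $v$'s. So the sequence is harmless, contrary to (b).

Fix such an $n$ and any multiple $M\ge N_n$ of $M_n$. Applying (D) to the partial sums of the $d_i$, choose $0=i_0<i_1<\cdots$ such that, for all $j\ge0$,
\[
i_{j+1}-i_j>N_{n+j}\qquad\text{and}\qquad M_{n+j}\ \text{ divides }\ D_j=d_{i_j+1}+\dots+d_{i_{j+1}}.
\]
For $j=0$ the divisibility is automatic. Let $V_j=u_{i_j+2}\cdots u_{i_{j+1}}$, so that $|V_j|\ge N_{n+j}$. Finitely many transfers of levels $n,n$ collect the added length of the $j$-th group in its first factor. One transfer of levels $n,n+j$ then moves it to $V_j$. As $\sim$ is a congruence, we get
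\[
\prod_{i_j<i\le i_{j+1}}s_n(u_i,d_i)\ \sim\ s_n(u_{i_j+1},D_j)\,V_j\ \sim\ u_{i_j+1}\,s_{n+j}(V_j,D_j).
\]
By (a), with $c=u_0$, we may make this change for all $j$ at once. The resulting word is obtained from $u_0u_1u_2\cdots$ by stretching $V_0,V_1,\dots$ at levels $n,n+1,\dots$, so (S) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pump} assuming Lemma~\ref{lem:key}]
If $\Theta$ defines $\U_2$, we are done by Lemma~\ref{lem:U2}. Otherwise take $n$ and $M$ from Lemma~\ref{lem:uniform}. Over the alphabet $\Sigma^M\cup\{\#\}$, let $K$ be the language of words that have infinitely many letters from $\Sigma^M$, and in which these letters concatenate to a word of $L$. The letter $\#$ is neutral for $K$. Moreover $K$ is not regular, because $L$ is the image of $K\cap(\Sigma^M)^\omega$ under a nonerasing morphism.

Encode a word $t$ over this alphabet by storing its letter of index $j$ at position $jM$. Suppose that its letters from $\Sigma^M$ are $u_0,u_1,\dots$, at indices $j_0<j_1<\cdots$, and put
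\[
\hat t=u_0\ s_n\bigl(u_1,(j_1-1)M\bigr)\ s_n\bigl(u_2,(j_2-j_1-1)M\bigr)\ s_n\bigl(u_3,(j_3-j_2-1)M\bigr)\cdots.
\]
For $i\ge1$, the factor coming from $u_i$ ends at position $(j_i+1)M-1$. For each $u\in\Sigma^M$, the stretchings of $u$ at level $n$ form a regular language, with one word of each length $M,2M,3M,\dots$. Hence an \mso{} formula defines $\hat t$ from the encoding of $t$. By Lemma~\ref{lem:uniform}, $t\in K$ if and only if $\hat t\in L$.

It follows that \plus L can evaluate every formula of \plus K on the ordered set $M\N$. By Theorem~\ref{thm:neutral}, it can express $\U_1(Y)$ for $Y\subseteq M\N$. For arbitrary $X$, the predicate $\U_1(X)$ is equivalent to $\U_1(Y)$ for the \mso-definable set
\[
Y=\{jM: X\cap[jM,(j+1)M)\neq\emptyset\}.
\]
So \plus L contains \plus{\U_1}, which is \msou{} by \cite{BDGPS} or by Theorem~\ref{thm:main}. Undecidability follows from \cite{BPT}.
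\end{proof}

\section{Expressing unboundedness with arrays}\label{sec:arrays}

We prove Lemma~\ref{lem:key} in two steps. Section~\ref{ssec:formula} defines $\Theta$ and shows that it implies $\U_2$, whatever the language $L$. Section~\ref{ssec:base} builds the congruence from a failure of the converse implication.

\subsection{The formula}\label{ssec:formula}

Let $R$ be infinite and disjoint from $I$. An \emph{array} over $R,I$ consists of two words $z,z'\in\Sigma^\omega$ and an infinite family of disjoint nonempty intervals, called \emph{slots}, such that
\begin{itemize}
\item every slot is included in a gap of $R$;
\item between any two slots of the same gap there is an element of $I$.
\end{itemize}
The slots of one gap, if there are any, form a \emph{row}. Rows are finite, so there are infinitely many of them. A slot \emph{carries} the pair $(p,q)$ if $z$ spells $p$ on it and $z'$ spells $q$.

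For a set $B$ of slots, let $w[B\leftarrow z]$ be the word that agrees with $z$ on the slots of $B$, and with $w$ elsewhere. A set $A$ of slots is \emph{silent} if
\[
w[B\leftarrow z]\in L\iff w[B\leftarrow z']\in L\qquad\text{for all }B\subseteq A\text{ and }w\in\Sigma^\omega.
\]
The silent sets form an ideal. The empty set is silent, and so are subsets of silent sets. If $A_1$ and $A_2$ are silent and $B\subseteq A_1\cup A_2$, we can switch from $z$ to $z'$ first on $B\cap A_1$ and then on $B\setminus A_1$; hence $A_1\cup A_2$ is silent.

A \emph{base} of the array is a pair $(S,Z)$, where $S$ is an infinite set of rows and $Z$ is a silent set of slots from these rows, such that no infinite set of slots that lie in rows of $S$ and outside $Z$ is silent. In other words, on the rows of $S$ the ideal has a largest element up to finite sets. We define
\[
\Theta(R,I):\ \text{``$R$ is infinite and disjoint from $I$, and some array over $R,I$ has no base''.}
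\]
This is a formula of \plus L that depends only on $\Sigma$. Words are given by partitions of $\N$, the slots by their left and right endpoints, a set of slots by their left endpoints, and a set of rows by the elements of $R$ that open the corresponding gaps.

\begin{lemma}\label{lem:sound}
For every language $L$, the formula $\Theta(R,I)$ implies $\U_2(R,I)$.
\end{lemma}

\begin{proof}
Suppose that $R$ is infinite and disjoint from $I$, and that $\U_2(R,I)$ fails. Then the rows of any array have bounded size. Let $S$ be an infinite set of rows of the same size $d$. For $t\le d$, \emph{column $t$} consists of the $t$-th slots of the rows in $S$.

Treat the columns one after the other. If column $t$ has an infinite silent subset, shrink $S$ to the rows that meet this subset, and mark $t$. Otherwise do nothing. At the end $S$ is still infinite, every marked column is silent, and no unmarked column has an infinite silent subset. The union $Z$ of the marked columns is silent. An infinite set of slots from $S$ outside $Z$ has infinitely many slots in one unmarked column, so it is not silent. Thus $(S,Z)$ is a base.
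\end{proof}

\begin{example}
Let $L=\U_1$, read as the language of words over $\{a,b\}$ with unbounded distances between consecutive $b$'s. If $\U_2(R,I)$ holds, there is room for an array whose $i$-th row has $i$ slots, the $k$-th of them carrying $(b^{k+2},ba^kb)$. A set of slots is silent exactly when $k$ is bounded on it. So this array has no base. Together with Lemmas~\ref{lem:U2} and~\ref{lem:sound}, this already proves that \plus{\U_1} contains \msou. The example rests on number sequences in which infinitely many values recur infinitely often; such sequences were used in \cite{BC} to show that $\omega BS$-regular languages are not closed under complement.
\end{example}

\subsection{From a base to a congruence}\label{ssec:base}

Let $L$ be pumpable, and suppose that $\Theta$ does not define $\U_2$. By Lemma~\ref{lem:sound}, there are $R,I$ such that $\U_2(R,I)$ holds and every array over $R,I$ has a base.

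We build an array that contains every possible test. For $i\geq1$, its $i$-th row has one slot for each pair $(p,q)$ with $1\le|p|=|q|\le i$ and each residue $\rho$ modulo $M_i$. This slot carries $(p,q)$, and its first position is congruent to $\rho$ modulo $M_i$. Such a row fits into any gap with enough elements of $I$: place the slots from left to right, and note that a slot and the element of $I$ that precedes it use up at most $M_i+i$ elements of $I$. Since $\U_2(R,I)$ holds, suitable gaps occur arbitrarily far to the right. Outside the slots, $z$ and $z'$ are arbitrary.

Let $(S,Z)$ be a base of this array. For nonempty words of equal length, define
\[
p\sim q:\ \text{``in all but finitely many rows of $S$, every slot carrying $(p,q)$ is in $Z$''.}
\]
Call a replacement \emph{sparse} if, for every $t$, the context that precedes the $t$-th replaced factor has length at least $N_t$. The next two lemmas use, respectively, the silence and the maximality of $Z$.

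\begin{lemma}\label{lem:one}
Let $w=c_0p_1c_1p_2\cdots$ and $w'=c_0q_1c_1q_2\cdots$ form a sparse replacement, finite or infinite, with $p_t\sim q_t$ for all $t$. Then $w\in L\Leftrightarrow w'\in L$.
\end{lemma}

\begin{proof}
We choose slots $J_1<J_2<\cdots$ in $Z$, with $J_t$ carrying $(p_t,q_t)$. We require that the number of positions between $J_{t-1}$ and $J_t$ (before $J_1$, if $t=1$) has the form $|c_{t-1}|+d_t$, where $d_t\ge0$ is a multiple of $M_t$. This is possible once $J_{t-1}$ is fixed. Indeed, every sufficiently late row of $S$ has slots carrying $(p_t,q_t)$ that start at all residues modulo $M_t$, and all these slots are in $Z$.

In both $w$ and $w'$, replace each $c_{t-1}$ by $s_t(c_{t-1},d_t)$; this is defined because $|c_{t-1}|\geq N_t$. By (S), neither word changes its membership in $L$. In the new words, $p_t$ and $q_t$ occupy exactly the slot $J_t$. So these words are $v[B\leftarrow z]$ and $v[B\leftarrow z']$, for some word $v$ and $B=\{J_1,J_2,\dots\}\subseteq Z$. We conclude by the silence of $Z$.
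\end{proof}

\begin{lemma}\label{lem:two}
If every sparse replacement along a sequence $(p_j,q_j)_{j\ge1}$ preserves membership in $L$, then $p_j\sim q_j$ for some $j$.
\end{lemma}

\begin{proof}
Suppose that $p_j\not\sim q_j$ for all $j$. Then each of these pairs is carried by slots outside $Z$ in arbitrarily late rows of $S$. Choose such slots $J_1<J_2<\cdots$, with $J_j$ carrying $(p_j,q_j)$ and with at least $N_j$ positions between $J_{j-1}$ and $J_j$ (before $J_1$, if $j=1$). For every set $B$ of these slots and every $w$, the words $w[B\leftarrow z]$ and $w[B\leftarrow z']$ form a sparse replacement along the sequence, because $N_j$ increases with $j$. Hence $\{J_1,J_2,\dots\}$ is an infinite silent set outside $Z$, contrary to the definition of a base.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Property (b) follows from Lemma~\ref{lem:two}.

Applying the two lemmas to constant sequences, we see that $p\sim q$ holds if and only if every sparse replacement of occurrences of $p$ by $q$ preserves membership in $L$. This condition is reflexive, symmetric and transitive. It also passes from $(p,q)$ to $(xpy,xqy)$, since $x$ and $y$ only lengthen the contexts. So $\sim$ is a congruence.

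It remains to prove (a). Let $|c|\ge N_1$ and $u_i\sim v_i$ for all $i$. Group consecutive factors so that the two words become $cE_1E_2\cdots$ and $cF_1F_2\cdots$, with $E_j\sim F_j$ and $|E_j|\ge N_{j+1}$. First replace $E_j$ by $F_j$ for all odd $j$; the contexts are $c,E_2,E_4,\dots$. Then do the same for all even $j$; the contexts are $cF_1,F_3,F_5,\dots$. Both replacements are sparse, so both preserve membership by Lemma~\ref{lem:one}.
\end{proof}

\section{What the logics cannot talk about}\label{sec:limits}

We now apply Lemma~\ref{lem:closure} to the two remaining kinds of matchings.

\begin{lemma}\label{lem:bounded}
Every language definable in \msou{} is invariant under bounded matchings.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:U2} and~\ref{lem:closure}, it suffices to treat $\U_2$. Take a matching of rank $1$ between $w$ and $w'$, with factors of length at most $\ell$. Matched factors contain the same letters, so the condition that $R$ is infinite and disjoint from $I$ passes from one word to the other. Suppose that an interval of $w$ avoids $R$ and has $m$ elements of $I$. The factors included in this interval are consecutive and avoid $R$, and at least $m/\ell-2$ of them meet $I$. Their partners form an interval of $w'$ that avoids $R$ and has at least $m/\ell-2$ elements of $I$. Hence $\U_2$ passes from $w$ to $w'$, and by symmetry back.
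\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Given $r$, choose $k\ne l$ with $a^k\equiv_r a^l$. The word $(a^kb)^\omega$ has a bounded matching of rank $r$ with every infinite product of the words $a^kb$ and $a^lb$. Some of these products are not ultimately periodic. So $P$ is not invariant under bounded matchings, and Lemma~\ref{lem:bounded} applies. The inclusion of \msou{} in \msop{} is in \cite{BDGPS}, and is also a case of Corollary~\ref{cor:classes}.
\end{proof}

Aligned matchings give an obstruction to defining unboundedness.

\begin{lemma}\label{lem:aligned}
If $L$ is invariant under $X$-aligned matchings for some set $X$ satisfying $\U_1(X)$, then \plus L does not define $\U_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closure}, it suffices to show that $\U_1$ is not invariant under $X$-aligned matchings. Given $r$, choose $k\geq1$ with $a^k\equiv_r a^{2k}$ and $b^k\equiv_r b^{2k}$. Cut $\N$ at the positions of $X$, and fill in two words as follows. On a piece of length less than $2k$, both words consist of $b$'s. On a piece of length $\ell\ge2k$, put $j=\lfloor\ell/k\rfloor-1$, and write $a^kb^{\ell-k}$ in the first word and $a^{jk}b^{\ell-jk}$ in the second. These two factors are $\equiv_r$-equivalent and end with $b$. The distances between consecutive $b$'s are bounded in the first word and unbounded in the second.
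\end{proof}

\begin{example}
Let $D$ be the language of words over $\{a,b\}$ in which the $b$'s have density zero. It is Borel, prefix-independent and not regular. Let $X$ be the complement of $\bigcup_{j\ge1}[2^j,2^j+j)$. Then $\U_1(X)$ holds. Two words with an $X$-aligned matching of rank $1$ agree on all factors of length $1$, so they differ only on a set of density zero. By Lemma~\ref{lem:aligned}, \plus D does not contain \msou. Thus pumpability cannot be replaced by prefix-independence in Theorem~\ref{thm:pump}. By Theorem~\ref{thm:main}, the logics \plus D and \msou{} are incomparable.
\end{example}

For languages invariant under bounded matchings, such as $D$, this is the only obstruction.

\begin{proposition}\label{prop:criterion}
Let $L$ be preserved by the bounded matchings of rank $r$. The following conditions are equivalent.
\begin{enumerate}
\item \plus L contains \msou.
\item There is no set $X$ satisfying $\U_1(X)$ such that $L$ is invariant under $X$-aligned matchings.
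\item An infinite set $X$ satisfies $\U_1(X)$ if and only if some $w\in L$ and some $w'\notin L$ have an $X$-aligned matching of rank $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:aligned} shows that (1) implies (2). Assume (2). If $\U_1(X)$ holds, then some $X$-aligned matching of rank $r$ does not preserve $L$. If $X$ is infinite and $\U_1(X)$ fails, then $X$-aligned matchings are bounded, so those of rank $r$ preserve $L$. This gives (3). Finally, having an $X$-aligned matching of rank $r$ is an \mso{} property of $w,w',X$. So (3) defines $\U_1$ in \plus L, which gives (1).
\end{proof}

By Theorem~\ref{thm:main} and Lemma~\ref{lem:bounded}, condition (3) holds for every non-regular language $L$ of \msou{} and a suitable $r$. For every such $L$, therefore, $\U_1$ has a definition of the form
\[
\exists w\,\exists w'\ \bigl(w\in L\ \wedge\ w'\notin L\ \wedge\ \psi(w,w',X)\bigr),\qquad\text{with $\psi$ in \mso}.
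\]

\section{Conclusion}

The languages $L$ for which \plus L is equivalent to \msou{} are exactly the non-regular languages of \msou{} (Theorem~\ref{thm:main}). More generally, \msou{} is the least of all proper extensions of \mso{} by pumpable languages (Theorem~\ref{thm:pump}). These extensions include those by languages with a neutral letter, and those by languages of the strictly stronger logic \msop{} (Corollary~\ref{cor:classes} and Theorem~\ref{thm:periodic}).

For the inclusion of \msou{} in \plus L, we have an exact criterion when $L$ is pumpable, namely non-regularity, and another when $L$ is invariant under bounded matchings (Proposition~\ref{prop:criterion}). We do not have one for arbitrary $L$. The example of density zero shows that non-regularity is not such a criterion, even for prefix-independent Borel languages.

\begin{thebibliography}{99}

\bibitem{Boj}
M.~Boja\'nczyk.
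A bounding quantifier.
In \emph{CSL 2004}, LNCS 3210, pages 41--55.

\bibitem{BC}
M.~Boja\'nczyk and T.~Colcombet.
Bounds in $\omega$-regularity.
In \emph{LICS 2006}.
Full version: Boundedness in languages of infinite words, \emph{Logical Methods in Computer Science} 13(4:3), 2017.

\bibitem{BDGPS}
M.~Boja\'nczyk, L.~Daviaud, B.~Guillon, V.~Penelle and A.~V.~Sreejith.
Undecidability of a weak version of MSO+U.
\emph{Logical Methods in Computer Science} 16(1):12:1--12:15, 2020.

\bibitem{BKSZ}
M.~Boja\'nczyk, E.~Kelmendi, R.~Stefa\'nski and G.~Zetzsche.
Extensions of $\omega$-regular languages.
In \emph{LICS 2020}. Numbering as in arXiv:2002.09393.

\bibitem{BPT}
M.~Boja\'nczyk, P.~Parys and S.~Toru\'nczyk.
The MSO+U theory of $(\N,<)$ is undecidable.
In \emph{STACS 2016}, LIPIcs 47, pages 21:1--21:8.

\bibitem{Buchi}
J.~R.~B\"uchi.
On a decision method in restricted second order arithmetic.
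In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11. Stanford University Press, 1962.

\bibitem{ER}
C.~C.~Elgot and M.~O.~Rabin.
Decidability and undecidability of extensions of second (first) order theory of (generalized) successor.
\emph{Journal of Symbolic Logic} 31(2):169--181, 1966.

\bibitem{PP}
D.~Perrin and J.-\'E.~Pin.
\emph{Infinite Words: Automata, Semigroups, Logic and Games}.
Elsevier, 2004.

\bibitem{She}
S.~Shelah.
The monadic theory of order.
\emph{Annals of Mathematics} 102(3):379--419, 1975.

\bibitem{Skr}
M.~Skrzypczak.
Separation property for $\omega$B- and $\omega$S-regular languages.
\emph{Logical Methods in Computer Science} 10(1:8), 2014.

\bibitem{Tor}
S.~Toru\'nczyk.
Languages of profinite words and the limitedness problem.
In \emph{ICALP 2012}.

\end{thebibliography}

\end{document}
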